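\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\expect{{\mathbf E}}
\newcommand\proba{{\mathbf P}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}

\begin{document}
\title[Exponential growth and trivial boundary]{Exponential growth and trivial Poisson-Furstenberg boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi and Erschler showed that there are groups of exponential
  growth on which every finitely supported random walk has trivial
  Poisson-Furstenberg boundary. We give a short proof of this theorem,
  using a new example: the group of moves of a lamplighter on a
  labelled line. Apart from the entropy criterion and Doob's
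  inequality, the proof is self-contained.
\end{abstract}
\maketitle

\section{Introduction}
A probability measure $\mu$ on a countable group defines a
\emph{random walk}, whose position at time $n$ is a product of $n$
independent elements of law $\mu$. The \emph{Poisson-Furstenberg
  boundary} describes the behaviour of this walk at infinity. It is
trivial precisely when every bounded $\mu$-harmonic function is
constant on the subgroup generated by the support of $\mu$.

On a group of subexponential growth, all finitely supported measures
have trivial boundary~\cite{avez}. Kaimanovich and
Vershik~\cite[page~466]{kv} suggested that the converse might hold,
provided that non-symmetric measures are allowed. Every group of
exponential growth is now known to carry some measure with non-trivial
boundary~\cite{fhtv}, but Bartholdi and Erschler~\cite[Theorem~A]{be}
showed that its support cannot always be taken finite. We give a new
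proof of their result:

\begin{maintheorem}\label{thm:main}
  There is a finitely generated group $W$ of exponential growth on
  which every finitely supported probability measure has trivial
  boundary. The measure need not be symmetric, and its support need
  not generate $W$.
\end{maintheorem}

The example in~\cite{be} is a permutational wreath product
$A\wr_{X\times X}(G\times G)$ over a Grigorchuk group $G$. Both of its
properties depend on the analysis of inverted orbits. Exponential
growth is deduced from an auxiliary heavy-tailed walk with non-trivial
boundary or, for a variant of the group, from the combinatorics of a
substitution~\cite[\S7]{be}. Triviality of the boundary uses the
subexponential growth of $G$, recurrence in dimension two, and a
comparison theorem for centered Markov chains.

We choose a different group, for which none of these tools is
needed. A lamplighter moves along a line, as directed by the generators
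of a torsion Grigorchuk group, and one more generator switches the lamp
at his position, if there is one. The growth is exponential because he
can walk to the right and switch whichever lamps he likes. On the other
hand, at infinitely many scales the line is periodic, of period $L$,
except for very rare defects, and we clear the surroundings of each
defect of all but at most $2L$ lamps. Words that move no point of the
periodic line by $r$ or more can then be described, as elements of
$W$, with $O(Lr)$ bits. Torsion rules out drift, so a random word of
length $n$ typically has $r\le C^L\sqrt n$. The defects are so rare
that we may take $n$ much larger than any exponential in $L$, and the
asymptotic entropy vanishes.

Several ingredients are borrowed. The groups $G_\omega$, the proof that
they are torsion, and the use of sequences $\omega$ with long constant
blocks are due to Grigorchuk~\cite{grigorchuk}. For their description
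by labelled lines see~\cite{bg,nek2}; the reflection symmetries of such
lines are central to Nekrashevych's work~\cite{nek1}. The idea of
bounding entropy by controlling displacements along a line and counting
local patterns is Matte Bon's~\cite{mattebon}, who applied it to
symmetric measures on topological full groups. Groups built from
modifications at widely separated scales appear for instance
in~\cite{kp,bz}, and Zhang~\cite{zhang} recently obtained simple
amenable torsion groups of exponential growth from other decorations of
Grigorchuk's lines. Our contribution is an arrangement of lamps that
makes exponential growth evident and keeps the count small.

The group is defined in Section~\ref{sec:growth}, and the proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:triv}.
Section~\ref{sec:further}, which is not used in the proof, recovers two
other statements of~\cite{be}. We do not address the question, asked
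there, whether Theorem~\ref{thm:main} holds with ``finitely supported''
replaced by ``of finite first moment''.

\section{Definitions and preliminaries}\label{sec:def}
\subsection{Growth and entropy}
Let $v(n)$ be the number of elements of length at most $n$ in a
finitely generated group. By submultiplicativity $\lim v(n)^{1/n}$
exists, and the growth is \emph{exponential} if this limit exceeds $1$.

We write $H(\mu)=-\sum_g\mu(g)\log\mu(g)$, with logarithms in base
$2$. If $H(\mu)$ is finite, then $h(\mu)=\lim H(\mu^{*n})/n$ exists by
subadditivity, and the \emph{entropy criterion}~\cite{derriennic,kv}
says that the boundary of $\mu$ is trivial if and only if $h(\mu)=0$.
Since both limits exist, we may estimate them along subsequences.

\subsection{Labelled lines and Grigorchuk groups}
Let $X=\Z+\frac12$. We view $X$ as a line whose edges are indexed by
$\Z$, the edge $m$ joining $m-\frac12$ to $m+\frac12$. A
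\emph{labelling} assigns to each edge a subset of $\{a,b,c,d\}$, in
such a way that adjacent edges get disjoint subsets. Each letter then
acts on $X$, on the right, by exchanging the two ends of every edge
whose label contains it, and fixing all other points.

For a sequence $\omega=(\omega_1,\omega_2,\dots)$ in $\{b,c,d\}$, put
\[\lambda_\omega(m)=\begin{cases}
    \{a\}&\text{if $m$ is odd},\\
    \{b,c,d\}\setminus\{\omega_j\}&\text{if $m$ is an odd multiple of $2^j$, with $j\ge1$},\\
    \emptyset&\text{if }m=0.
  \end{cases}\]
Let $G_\omega$ be the group generated by the four resulting
permutations. They satisfy $a^2=b^2=c^2=d^2=bcd=1$, so $\{1,b,c,d\}$ is
a subgroup. We include the classical proof of the only fact about
$G_\omega$ that we need.

\begin{lemma}[Grigorchuk~\cite{grigorchuk}]\label{lem:torsion}
  If each of $b,c,d$ occurs infinitely often in $\omega$, then every
  element of $G_\omega$ has finite order.
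\end{lemma}
\begin{proof}
  Identify $X$ with $X\times\Z/2\Z$ by
  $2m\pm\frac12\mapsto(m\pm\frac12,\ m\bmod2)$. For $s\in\{b,c,d\}$,
  the definition of $\lambda_\omega$ gives
  \[(y,i)a=(y,i+1),\qquad (y,0)s=(ys,0),\qquad
    (y,1)s=\begin{cases}(ya,1)&\text{if }s\ne\omega_1,\\
      (y,1)&\text{if }s=\omega_1,\end{cases}\]
  where the letters act on $y$ according to the shifted sequence
  $\omega'=(\omega_2,\omega_3,\dots)$.

  We use induction, for all $\omega$ at once, on the number $n$ of
  letters $a$ in a word $g$. The case $n=0$ is clear. Otherwise, up to
  conjugation, $g=as_1\cdots as_n$ with $s_i\in\{1,b,c,d\}$. If some
  $s_i=1$, then either $g=a$ or two letters $a$ cancel cyclically. So
  assume that all $s_i\in\{b,c,d\}$, and use a second induction on the
  least $j$ such that $\omega_j\in\{s_1,\dots,s_n\}$.

  If $n$ is even, then $g$ preserves both copies of $X$, and acts on
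  each as a word with at most $n/2$ letters $a$. If $n$ is odd, then
  $g^2$ preserves both copies. It acts on each as a word obtained from
  $s_1\cdots s_ns_1\cdots s_n$ by altering every other letter: that
  letter is deleted if it is $\omega_1$, and replaced by $a$
  otherwise. As $n$ is odd, each $s_i$ is altered once and kept once.
  If $j=1$, the new word has fewer than $n$ letters $a$. If $j>1$, it
  is cyclically of the same form as $g$, with the $s_i$ reordered, and
  passing to $\omega'$ lowers $j$ by one. In all cases the two
  restrictions have finite order by induction, and therefore so has $g$.
\end{proof}

\section{A group of exponential growth}\label{sec:growth}
Define powers of two by
\[L_1=2,\qquad L_{k+1}=L_k^{L_k};\]
thus $L_2=4$ and $L_3=256$. For $L_k\le2^j<L_{k+1}$, let $\omega_j$ be
$b$, $c$ or $d$ according as $k\equiv0$, $1$ or $2\pmod3$. From now on
$X$ carries the labelling $\lambda=\lambda_\omega$. We place a lamp at
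each point of
\[Y=X\setminus\bigcup_{k\ge2}E_k,\qquad\text{where }
  E_k=\bigl\{x\in X: L_k<\dist(x,L_{k+1}\Z)<\sqrt{L_{k+1}}\bigr\}.\]

A \emph{state} is a pair $(x,F)$, consisting of the lamplighter's
position $x\in X$ and the finite set $F\subset Y$ of lit lamps. The
letters $a,b,c,d$ act on $x$ and leave $F$ unchanged. A fifth letter
$t$ leaves $x$ unchanged, and switches the lamp at $x$ if $x\in Y$. Let
$W$ be the group of permutations of the set of states generated by
these five involutions. For a word $w$ in $a,b,c,d,t$ we have
\begin{equation}\label{eq:action}
  (x,F)w=\bigl(xw,\ F\mathbin\triangle(T(x,w)\cap Y)\bigr),
\end{equation}
where $T(x,w)\subset X$ is the set of points at which the lamplighter,
started at $x$, reads the letter $t$ an odd number of times.

\begin{proposition}\label{prop:growth}
  The group $W$ has exponential growth.
\end{proposition}
\begin{proof}
  Let $N=L_K$. The interval $(0,N)$ misses $E_k$ if $k\ge K$. If
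  $2\le k<K$, then $L_{k+1}$ divides $N$, so the interval contains at
  most $2N/\sqrt{L_{k+1}}\le N/2^{k+1}$ points of $E_k$. It therefore
  contains at least $N/2$ lamps.

  Choose $s_m\in\lambda(m)$ for $m=1,\dots,N$. Each word
  $t^{\epsilon_1}s_1\cdots t^{\epsilon_N}s_N$, with
  $\epsilon_m\in\{0,1\}$, leads the lamplighter straight from $\frac12$
  to $N+\frac12$, and any set of lamps in $(0,N)$ can be switched in
  this way. Hence $v(2N)\ge2^{N/2}$ for infinitely many $N$, and
  $\lim v(n)^{1/n}\ge2^{1/4}$.
\end{proof}

\section{Triviality of the Poisson-Furstenberg boundary}\label{sec:triv}
\begin{proposition}\label{prop:entropy}
  Every finitely supported probability measure $\mu$ on $W$ has
  $h(\mu)=0$.
\end{proposition}
The proof, given in \S\ref{ss:proof}, combines a counting lemma with an
estimate for random walks on a periodic line.

\subsection{Comparison with a periodic line}
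Fix $k\ge2$, and write $L=L_k$ and $M=L_{k+1}$. All edges in
$L\Z\setminus M\Z$ have the same label. Let $\lambda_k$ be obtained
from $\lambda$ by giving this label to the edges in $M\Z$ as well. Then
$\lambda_k$ is $L$-periodic, and
\begin{equation}\label{eq:mirror}
  \lambda(m\pm i)=\lambda_k(m\pm i)=\lambda(i)
  \qquad\text{for }m\in M\Z\text{ and }0<i<M.
\end{equation}
We write $x*w$ and $T_k(x,w)$ for the analogues of $xw$ and $T(x,w)$ on
the line labelled by $\lambda_k$. The \emph{reach} of a word $w$ is the
integer
\[R_k(w)=\max\{|x*u-x|: x\in X,\ u\text{ a prefix of }w\}.\]

\begin{lemma}\label{lem:count}
  Let $r$ be a positive integer with $2r\le\sqrt M$. The words $w$ with
  $R_k(w)<r$ represent at most $2^{24Lr}$ elements of $W$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:action}, it is enough to record $24Lr$ bits that
  determine $xw$ and $T(x,w)\cap Y$ for every $x\in X$.

  First record $x*w-x$ and $T_k(x,w)-x$ for the $L$ points
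  $x\in X\cap(0,L)$. These are an element and a subset of
  $\Z\cap(-r,r)$, so $4Lr$ bits suffice. By periodicity we now know
  $x*w$ and $T_k(x,w)$ for all $x$. If $\dist(x,M\Z)>r$, then the path
  from $x$ on the periodic line never touches an edge in $M\Z$, so
  $xw=x*w$ and $T(x,w)=T_k(x,w)$.

  There remain the points $x$ with $|x-m|<r$ for some $m\in M\Z$.
  Crossing the edge $m$ does not change the distance to $m$. At the
  other edges within distance less than $M$ of $m$, the two labellings
  agree and are symmetric about $m$, by~\eqref{eq:mirror}. Induction on
  the length of a prefix $u$ of $w$ therefore gives
  \[|xu-m|=|x*u-m|<2r\le\sqrt M.\]
  In particular $|xw-m|$ is already known. Since $E_k$ has no lamps, we
  also get $T(x,w)\cap Y\subset(m-L,m+L)$. So it suffices to record the
  sign of $xw-m$ and the set $(T(x,w)-m)\cap(-L,L)$, which takes $2L+1$
  bits. By~\eqref{eq:mirror} again, for a given $w$ these data depend
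  only on $x-m$ and $\lambda(m)$, which take at most $2r$ and $4$ values
  respectively. In all we have used at most $4Lr+8r(2L+1)\le24Lr$ bits.
\end{proof}

\subsection{Random walks on a periodic line}
We use the standard device of correcting the position by a periodic
function so as to obtain a martingale. Torsion takes the place of
symmetry of the measure.

\begin{lemma}\label{lem:diffusive}
  Let $\nu$ be a probability measure on a finite set $S$ of
  permutations of $X$, with $\nu(g)\ge p>0$ for all $g\in S$. Suppose
  that each $g\in S$ has finite order, commutes with translation by
  $L$, and moves no point by more than $\ell$. Let
  $x_j=xg_1\cdots g_j$, where the $g_i$ are independent of law
  $\nu$. Then for all $x\in X$ and $n\ge1$,
  \[\expect\Bigl[\max_{j\le n}|x_j-x|\Bigr]\le8\ell Lp^{-L}\sqrt n.\]
\end{lemma}
\begin{proof}
  The group $\langle S\rangle$ acts on the $L$ residue classes of $X$
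  modulo $L$. Choose one class in each orbit, let $Z\subset X$ be their
  union, and let $\tau=\min\{j\ge0:x_j\in Z\}$. Since inverses of
  elements of $S$ are positive powers, the walk can reach $Z$ from any
  point in fewer than $L$ steps. Hence
  $\proba[\tau\ge iL]\le(1-p^L)^i$ and $\expect[\tau]\le Lp^{-L}$. Put
  $D=\ell Lp^{-L}$, and let $f(x)=\expect[x_\tau]$ for the walk started
  at $x$. Then
  \[|f(x)-x|\le D,\qquad f(x+L)=f(x)+L.\]

  The function $\Delta(x)=\sum_g\nu(g)(f(xg)-f(x))$ is $L$-periodic,
  and vanishes outside $Z$ by the Markov property. For an orbit $O$ of
  residue classes, the map
  \[g\mapsto\sum_{x\in O}\bigl(f(xg)-f(x)\bigr)\]
  is a homomorphism $\langle S\rangle\to\R$, because the summands are
  $L$-periodic in $x$ and every $g$ permutes $O$. It vanishes on
  elements of finite order, so $\sum_{x\in O}\Delta(x)=0$. Only one
  class of $O$ lies in $Z$, so $\Delta$ vanishes there too.

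  Thus $f(x_j)$ is a martingale, with increments bounded by
  $\ell+2D\le3D$. Doob's $L^2$ inequality gives
  $\expect[\max_{j\le n}|f(x_j)-f(x)|]\le6D\sqrt n$, and we conclude
  using $|x_j-x|\le|f(x_j)-f(x)|+2D$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:entropy}}\label{ss:proof}
\begin{proof}
  Represent each element of the support of $\mu$ by a word, and view
  $\mu$ as a measure on the finite set $U$ of these words. Let
  $\ell\ge1$ bound their lengths, and let $p$ be their least
  probability. By Lemma~\ref{lem:torsion} there is $q\ge1$ such that
  $xu^q=x$ for all $u\in U$ and $x\in X$.

  Take $k$ large, and keep the notation $L=L_k$, $M=L_{k+1}$. The
  interval $(0,M)$ contains $L$ consecutive points of $X$ at distance
  more than $q\ell$ from its ends. They satisfy $x*u^q=xu^q=x$, so by
  periodicity $x*u^q=x$ for all $x$. Hence Lemma~\ref{lem:diffusive}
  applies to the permutations $x\mapsto x*u$, for $u\in U$.

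  Put $n=M^{1/4}=L^{L/4}$. Let $w=u_1\cdots u_n$ with the $u_i$
  independent of law $\mu$, and let $r=R_k(w)+1$. In the definition of
  the reach only $L$ starting points need to be considered, and every
  prefix of $w$ is within $\ell$ letters of some $u_1\cdots u_j$. So
  \[\expect[r]\le1+\ell+L\cdot8\ell Lp^{-L}\sqrt n\le10\ell L^2p^{-L}\sqrt n.\]
  We always have $1\le r\le\ell n+1$, so $2r\le n^2=\sqrt M$ when $k$
  is large. By Lemma~\ref{lem:count}, once $r$ is given, the image of
  $w$ in $W$ takes at most $2^{24Lr}$ values. This image has law
  $\mu^{*n}$, and its entropy is at most the entropy of $r$ plus its
  conditional entropy given $r$. Therefore
  \[\frac{H(\mu^{*n})}n\le\frac{\log(\ell n+1)+24L\,\expect[r]}n
    \le\frac{\log(\ell n+1)}n+\frac{240\,\ell L^3}{(pL^{1/8})^L}.\]
  The right-hand side tends to $0$ as $k\to\infty$, so $h(\mu)=0$.
\end{proof}

\noindent Propositions~\ref{prop:growth} and~\ref{prop:entropy}, with
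the entropy criterion, give:
\begin{corollary}[= Theorem~\ref{thm:main}]
  The group $W$ has exponential growth, and all finitely supported
  probability measures on $W$ have trivial boundary.\qed
\end{corollary}

\section{Further remarks. Drift and measures of finite first moment}\label{sec:further}
Like the examples in~\cite{be}, our group has zero drift for every
finitely supported $\mu$. Indeed, Karlsson and Ledrappier~\cite{kl}
prove that if a measure with generating support has trivial boundary,
and has finite first moment for a proper left-invariant metric, then
its drift is the mean of a homomorphism to $\R$. Apply this to the
subgroup generated by the support of $\mu$, with the metric induced
from $W$. The homomorphism is zero, since $W$ is a torsion group by
Lemma~\ref{lem:torsion} and~\eqref{eq:action}.

We had no need for the criterion~\cite[Theorem~B]{be} by which
Bartholdi and Erschler establish exponential growth. We note that it
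too has a short proof. The strategy below is theirs, but the weights of
discrete subordination~\cite{bsc} turn their local limit estimate into
an identity of power series. Here $X$ denotes an arbitrary $G$-set. If
the wreath product is not finitely generated, moments and growth refer
to the finitely generated subgroup carrying the measure.

\begin{proposition}
  Let $G$ be a finitely generated group acting on a set $X$, let
  $\rho\in X$, and let $\mu$ be a symmetric probability measure on
  $G$. Suppose that $\mu^{*n}$ has first moment $O(n^\alpha)$ and gives
  mass $O(n^{-\delta})$ to the stabilizer $G_\rho$, where
  $0\le\alpha<\min(1,\delta)$. Then, for every group $A\ne1$, the group
  $A\wr_XG=\bigl(\bigoplus_XA\bigr)\rtimes G$ carries a symmetric
  measure of finite first moment with non-trivial boundary, and has
  exponential growth.
\end{proposition}
\begin{proof}
  Fix $\beta$ with $\alpha<\beta<\min(1,\delta)$, and expand
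  \[1-(1-z)^\beta=\sum_{n\ge1}p_nz^n,\qquad(1-z)^{-\beta}=\sum_{n\ge0}q_nz^n.\]
  The coefficients are positive, with $\sum p_n=1$,
  $p_n=O(n^{-1-\beta})$ and $q_n=O(n^{\beta-1})$. The symmetric measure
  $\nu=\sum p_n\mu^{*n}$ has finite first moment, since
  $\beta>\alpha$. Summing a geometric series gives
  $\sum_{j\ge0}\nu^{*j}(G_\rho)=\sum q_n\mu^{*n}(G_\rho)$, which is
  finite since $\beta<\delta$.

  Let $\eta$ be a finitely supported symmetric probability measure on
  the copy of $A$ at $\rho$, with $\eta(u)>0$ for some $u\ne1$. Along
  the walk driven by $\frac12(\nu+\eta)$, the lamp at $\rho$ changes
  only while the projection to $G$ lies in $G_\rho$. Almost surely this
  happens finitely often, so the lamp has a final value. If the
  boundary were trivial, this value would almost surely equal some
  fixed $y\in A$, and conditioning on the first step being $u$ would
  give $uy=y$. So the boundary is non-trivial, and the asymptotic
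  entropy is positive. By Guivarc'h's inequality~\cite{guivarch}, it is
  at most the drift times $\lim\frac1n\log v(n)$, so the growth is
  exponential.
\end{proof}

\end{document}
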